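\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bx}{\mathbf{x}}

\title[The growth of positive integral points]{The growth of positive integral points\\ on acyclic cluster varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
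Zhang showed that the cluster variety of a symmetrizable generalized Cartan matrix of infinite type has infinitely many positive integral points. We estimate the number of such points of height at most $T$, in every rank. In affine type it is $\kappa\log T+O(1)$. In indefinite type it exceeds every power of $\log T$, even outside any given hypersurface, except possibly in rank two when $c_{12}c_{21}$ is a power of $2$. If a symmetrizable indefinite diagram contains $A_3$ or $B_2$, we construct a positive frieze whose entries are polynomials in one variable, so the count is at least a power of $T$. This applies in particular to $E_n$ for all $n\geq 10$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Positive integral friezes are the positive integer solutions of a system of equations attached to a generalized Cartan matrix. Whether there are finitely many is decided by the type of the matrix. This paper studies how fast their number grows when there are infinitely many.

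\subsection*{Counting positive integral points by height}
Let $C=(c_{ij})$ be an $n\times n$ generalized Cartan matrix, and let $\N$ be the set of positive integers. Following Zhang \cite{Zha}, let $Y_1(C)$ be the affine scheme defined by
\[
 x_iy_i=\prod_{j<i}x_j^{-c_{ji}}+\prod_{j>i}x_j^{-c_{ji}}\qquad(1\leq i\leq n).
\]
For symmetrizable $C$, de Saint Germain--Huang--Lu \cite{DHL} identified $Y_1(C)(\N)$ with the set of positive integral friezes of type $C$. Building on this and on the finiteness theorem of Gunawan--Muller \cite{GM}, Zhang proved the following.

\begin{theorem}[{\cite[Theorem B]{Zha}}]\label{thm:zhang}
Let $C$ be symmetrizable. If $C$ is of finite type, then $Y_1(C)(\N)$ is finite, of explicitly known cardinality. Otherwise $Y_1(C)(\N)$ is infinite.
\end{theorem}

More is known in special cases. In rank two, de Saint Germain--Zhang \cite{DZ} obtained a logarithmic asymptotic in affine type and Zariski density in indefinite type. The friezes of types $\widetilde A$ and $\widetilde D$ were classified by Gunawan--Schiffler \cite{GS} and Felikson--Tumarkin \cite{FT}. For quivers, Lee--Li--Mills--Schiffler--Seceleanu \cite{LLMSS} showed that the translates of the point $x_1=\dots=x_n=1$ have Zariski closure of dimension $0$, $1$ or at least $2$ in finite, tame and wild type.

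Let $H(P)$ be the largest of the $2n$ coordinates of $P\in Y_1(C)(\N)$. For a nonzero polynomial $f\in\CC[x_1,\dots,x_n]$, put
\[
 N_{C,f}(T):=\#\{P\in Y_1(C)(\N): H(P)\leq T,\ f(P)\neq0\},\qquad N_C(T):=N_{C,1}(T).
\]
A \emph{polynomial family} is a nonconstant $\gamma\in\Z[t]^{2n}$ with $\gamma(\Z)\subset Y_1(C)(\N)$. The edge $\{i,j\}$ of the Dynkin diagram has \emph{weight} $c_{ij}c_{ji}$, and subdiagrams are always full. Since $Y_1(C)$ is a product over the components of $C$, we take $C$ indecomposable.

\begin{maintheorem}\label{thm:main}
Let $C$ be an indecomposable generalized Cartan matrix.
\begin{enumerate}
\item If $C$ is of affine type, then $N_C(T)=\kappa\log T+O(1)$ for some $\kappa>0$.
\item Let $C$ be of indefinite type, not necessarily symmetrizable. If $n=2$, assume that $c_{12}c_{21}$ is not a power of $2$. Then for every $f\neq0$ and every $A>0$,
\[
 N_{C,f}(T)\geq\exp\big((\log\log T)^A\big)\quad\text{for all large }T.
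\]
\item Let $C$ be symmetrizable of indefinite type. Assume that its diagram contains $A_3$ or an edge of weight $\equiv2\pmod 4$, such as $B_2$. Then $Y_1(C)$ has a polynomial family, and $T^\beta\ll N_C(T)\leq T^n$ for some $\beta>0$.
\end{enumerate}
\end{maintheorem}

\begin{remark}
Cluster varieties are log Calabi--Yau \cite{GHK}. On such varieties one expects the number of integral points to be bounded by a power of $\log T$ once accumulating loci are removed; see \cite{BW} for cubic surfaces. Part (2) shows that no proper closed subset can serve as that locus here. It also shows that $Y_1(C)(\N)$ is Zariski dense in every indefinite type of rank at least $3$.
\end{remark}

\subsection*{Polynomial friezes}
A polynomial family is a frieze with entries in $\Z[t]$. A connected simply laced diagram contains $A_3$ unless it is a complete graph, so Theorems \ref{thm:zhang} and \ref{thm:main} give a trichotomy.

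\begin{maincorollary}\label{cor:tri}
Let $C$ be indecomposable and symmetrizable, with all weights at most $2$. Assume that its diagram is not a simply laced complete graph on four or more vertices. Then $N_C(T)$ is bounded, equals $\kappa\log T+O(1)$, or grows like at least a power of $T$, according as $C$ is of finite, affine or indefinite type.
\end{maincorollary}

Thus $E_8$ has $26952$ friezes by \cite{Zha}, the number for $E_9$ grows logarithmically, and the number for $E_{10}$ grows polynomially. We also sharpen the Diophantine applications in \cite[Corollary A]{Zha}.

\begin{maincorollary}\label{cor:dioph}
Let $a$ and $b$ be positive integers.
\begin{enumerate}
\item If $a\geq6$ and $a\equiv2\pmod4$, then $xyz=x^a+y+1$ has a nonconstant solution in $\Z[t]$ that is positive at every integer.
\item If $a+b\geq5$, then the positive integer solutions of $xyzw=x^ay+x^bz+y+z$ are Zariski dense, and their number up to height $T$ eventually exceeds every power of $\log T$. If moreover $a$ or $b$ is $\equiv2\pmod4$, there is a polynomial solution as in (1).
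\end{enumerate}
\end{maincorollary}

\begin{remark}
We do not treat rank two with $c_{12}c_{21}=2^k\geq8$. We do not know whether every indefinite type has a polynomial family; in the simply laced case only the complete graphs remain. We also do not determine the best exponent $\beta$.
\end{remark}

The proof of Theorem \ref{thm:main} has three main ingredients:
\begin{itemize}
\item mutation at a proper factor of an exchange polynomial, which maps surfaces with large exponents to a given surface (Section \ref{sec:surfaces});
\item an induction on the rank that finds a Zariski dense collection of suitable surfaces in $Y_1(C)$ (Section \ref{sec:lower});
\item a $2$-adic mutation invariant and a folding argument, which carry a single parabola into every variety in part (3) (Section \ref{sec:poly}).
\end{itemize}
Section \ref{sec:affine} treats affine type and is independent of Sections \ref{sec:surfaces}--\ref{sec:poly}.

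\section{Maps between frieze modular varieties}\label{sec:maps}

\subsection{Diagrams and mutation}
An \emph{exchange matrix} is a square integer matrix $B=(b_{ij})$ in which $b_{ij}$ and $b_{ji}$ are both zero or have opposite signs. Its diagram has an arrow $i\to j$ of weight $w_{ij}=|b_{ij}b_{ji}|$ whenever $b_{ij}>0$. An edge is \emph{simple} if its weight is $1$ and \emph{heavy} if its weight is at least $5$. With $[u]_+=\max(u,0)$, the exchange relations are
\begin{equation}\label{eq:exchange}
 x_vy_v=\prod_ix_i^{[b_{iv}]_+}+\prod_ix_i^{[-b_{iv}]_+}.
\end{equation}
The mutation $\mu_v$ replaces $x_v$ by $y_v$. For each path $i\to v\to j$, it adds $b_{iv}b_{vj}$ to $b_{ij}$ and subtracts $b_{jv}b_{vi}$ from $b_{ji}$. It then negates row and column $v$.

For acyclic $B$, let $Y(B)=Y(-B)$ be the scheme defined by \eqref{eq:exchange}. If the vertices are numbered so that arrows increase, then $Y(B)=Y_1(C)$, where $c_{ij}=-|b_{ij}|$ for $i\neq j$. The \emph{type} of $B$ is that of $C$. We use three known results.

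\begin{enumerate}
\item[(F1)] Iterated mutations of an acyclic exchange matrix are exchange matrices. This is immediate in the skew-symmetrizable case and is due to Huang--Li \cite{HL} in general. Hence every cluster variable is a Laurent polynomial over $\Z$ in every cluster \cite{FZ1}.
\item[(F2)] If $B$ is acyclic and skew-symmetrizable, then every function that is a Laurent polynomial over $\Z$ in every cluster is a polynomial over $\Z$ in the $x_i$ and $y_i$ \cite{BFZ,Mul14}.
\item[(F3)] A connected acyclic skew-symmetrizable matrix of indefinite type and rank at least $3$ has an infinite mutation class \cite{Sev}.
\end{enumerate}

Here and below, rank means the number of vertices. Mutation at a source or sink only reverses the arrows at that vertex. By such mutations, any chosen vertex of an acyclic diagram can be made a sink, and a tree can be given any orientation. Likewise, any chosen chordless cycle can be made to contain a path $i\to v\to j$: if it has none, mutate at successive sources until one of its vertices has been mutated. We also recall that proper connected subdiagrams of finite or affine diagrams are of finite type \cite[Chapter 4]{Kac}.

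\subsection{Reduction to smaller diagrams}
Write $Y'\preceq Y$ if there is an injection $\phi\colon Y'(\N)\to Y(\N)$ whose coordinates are quotients of integer polynomials, with denominators that do not vanish on $Y'(\N)$. This relation is transitive. The denominators take nonzero integer values, so
\begin{equation}\label{eq:height}
 H(\phi(P))\leq cH(P)^d
\end{equation}
for some constants $c$ and $d$.

If $Y'$ has a polynomial family $\gamma$, then so does $Y$. Indeed, the coordinates of $\phi\circ\gamma$ are rational functions that are integral at all integers. They are therefore polynomials with integer constant terms, and replacing $t$ by a multiple of $t$ clears their denominators.

We say that $B'$ \emph{occurs in} $B$ if it is a principal submatrix of a matrix mutation equivalent to $B$. This relation is also transitive. The next lemma is a form of the unitary extension of \cite{GM}.

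\begin{lemma}\label{lem:restrict}
Let $B$ be acyclic. If an acyclic skew-symmetrizable matrix $B'$ occurs in $B$, then $Y(B')\preceq Y(B)$.
\end{lemma}

\begin{proof}
Let $B'$ be the submatrix on a set $J$ of a seed with cluster $\bx'$, and set $x'_h=1$ for $h\notin J$. By (F1), each coordinate of $Y(B)$ becomes a Laurent polynomial in every cluster of $B'$. By (F2) it is an integer polynomial on $Y(B')$. The clusters $\bx$ and $\bx'$ are subtraction-free expressions in each other, so the resulting map preserves positivity and is injective on positive points.
\end{proof}

\subsection{Heavy edges}

\begin{lemma}\label{lem:heavy}
A connected acyclic matrix of indefinite type is mutation equivalent to a matrix with a heavy edge.
\end{lemma}

\begin{proof}
This is clear in rank two, and it follows from (F3) in the skew-symmetrizable case. Otherwise there is a cycle for which the products of the $|b_{ij}|$ in the two directions differ. A shortest such cycle is chordless, and we restrict to it. If its length is at least $4$, arrange a path $i\to v\to j$, mutate at $v$ and delete $v$. This gives a shorter acyclically oriented cycle with the same two products. We arrive at a triangle $i\to v\to j$, $i\to j$ whose edges are not all simple. Mutation at $v$ produces the weight $(b_{ij}+b_{iv}b_{vj})(|b_{ji}|+b_{jv}b_{vi})\geq6$.
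\end{proof}

\begin{lemma}\label{lem:spread}
Let $B$ be a connected matrix of rank at least $3$ that occurs in an acyclic matrix. Let $l\to l'$ be a heavy edge, let $I$ be the set of other vertices adjacent to $l$ or $l'$, and put $B^{(r)}=(\mu_{l'}\mu_l)^rB$. For all large $r$, every $h\in I$ is joined to both $l$ and $l'$ by heavy edges of $B^{(r)}$, and deleting $l'$ leaves a connected diagram. Moreover, for each $h\in I$, the weight $w^{(r)}_{hl}$ is not a power of $2$ for infinitely many $r$.
\end{lemma}

\begin{proof}
Let $p_j=b_{ll'}$ for even $j$ and $p_j=|b_{l'l}|$ for odd $j$. Define $\alpha>1$ by $\alpha+\alpha^{-1}=\sqrt{w_{ll'}}$. For $h\in I$, the mutation rule gives $(b^{(r)}_{hl},b^{(r)}_{hl'})=(e_{2r},-e_{2r-1})$, where $e_{j+1}+e_{j-1}=p_j[e_j]_+$. So $\xi_j=\sqrt{p_j}\,e_j$ satisfies
\[
 \xi_{j+1}+\xi_{j-1}=(\alpha+\alpha^{-1})[\xi_j]_+,
\]
and no two consecutive terms vanish. If $\xi_j\leq0<\xi_{j+1}$, the sequence increases from then on. If $\xi_j,\xi_{j+1}\leq0$, then $\xi_{j+2}$ or $\xi_{j+3}$ is positive. Hence $\xi_j$ is eventually positive, and the recurrence becomes linear. The $e_j$ are integers and cannot tend to $0$, so $\xi_j\sim c\alpha^j$ with $c>0$.

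The same holds for column $h$. Thus $w^{(r)}_{hl}$ and $w^{(r)}_{hl'}$ are asymptotic to positive multiples of $\alpha^{4r}$. Since $\alpha^2>1$ is a quadratic unit, $\alpha^4$ is irrational, so it is not a limit of ratios of powers of $2$. Finally, the edges at vertices outside $I\cup\{l,l'\}$ never change, which gives connectedness.
\end{proof}

\section{Frieze modular surfaces}\label{sec:surfaces}

Let $S(a,b)$ be the surface $xx'=y^a+1$, $yy'=x^b+1$. Its positive integral points are the pairs $(x,y)\in\N^2$ with $x\mid y^a+1$ and $y\mid x^b+1$. We have $S(a,b)\cong S(b,a)$, and
\begin{equation}\label{eq:odd}
 S(a',b')\preceq S(a,b)\quad\text{if $a/a'$ and $b/b'$ are odd integers.}
\end{equation}

\subsection{Mutation at a factor}
The next lemma gives maps in the opposite direction to \eqref{eq:odd}. It runs Mordell's recurrence \cite{Mor} with a factor of $y^a+1$. For earlier constructions of chains of solutions on $S(3,3)$, see Mohanty \cite{Moh} and Dofs \cite{Dof}. Geometrically, the steps are elementary transformations of the kind used in \cite{GHK}.

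For an integer $s\geq4$ and odd $k$, define $L_k=L_k(s)$ by
\[
 L_{-1}=-1,\qquad L_1=1,\qquad L_{k+2}=(s-2)L_k-L_{k-2}.
\]
If $s=4$, then $L_k=k$. If $s>4$, then $L_k$ is the Lehmer number $(\alpha^k-\alpha^{-k})/(\alpha-\alpha^{-1})$, where $\alpha+\alpha^{-1}=\sqrt s$. In both cases $L_h\mid L_k$ when $h\mid k$. If $s$ is even, every $L_k$ is odd.

\begin{lemma}\label{lem:key}
Let $a/a_0>1$ be an odd integer, and suppose that the even integer $s=(a-a_0)b$ is at least $4$. Let $k\geq1$ be odd and $m=L_k(s)$. Then $S(a_0m,bm)\preceq S(a,b)$.
\end{lemma}

\begin{proof}
Put $P_j(t)=(t^a+1)/(t^{a_0}+1)$ for even $j$ and $P_j(t)=t^b+1$ for odd $j$. These polynomials are monic, palindromic and positive for $t>0$. Let $p_j=\deg P_j$, and define $e_0=0$, $e_1=1$ and $e_{j+1}=p_je_j-e_{j-1}$. Then $e_j\geq1$ for $j\geq1$, because $p_0p_1=s\geq4$. Also $e_j=L_j$ for odd $j$.

Given $(w,v)\in S(a_0m,bm)(\N)$, define positive rational numbers $z_j$, for $j\in\Z$, by
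\begin{equation}\label{eq:z}
 z_k=w^{-m},\qquad z_{k-1}=vw^{-e_{k-1}},\qquad z_{j-1}z_{j+1}=P_j(z_j).
\end{equation}
The rational map $(w,v)\mapsto(x,y):=(z_{-1},z_0)$ is injective, since the recurrence is reversible. It remains to show that, for every prime $\ell$, the local ring $\Z_{(\ell)}$ contains
\[
 x,\qquad y,\qquad x'=z_1(y^{a_0}+1),\qquad y'=z_{-2}.
\]

Suppose $\ell\nmid w$. Then $z_k$ is a unit and $v\mid w^{bm}+1$, so $z_{k-2},\dots,z_{k+1}$ are integral. If $z_{j-1},\dots,z_{j+2}$ are integral, then $z_{j-1}z_{j+1}\equiv1\pmod{z_j}$. As $P_{j-1}=P_{j+1}$ is palindromic,
\[
 P_{j-1}(z_{j-1})\equiv z_{j-1}^{p_{j-1}}P_{j+1}(z_{j+1})\equiv0\pmod{z_j}.
\]
So $z_{j-2}$ is integral. By descending induction all four numbers are integral.

Suppose $\ell\mid w$, so that $\ell\nmid v$. Put $u_j=z_jw^{e_j}$. Then $u_k=1$, $u_{k-1}=v$, and
\[
 u_{j-1}u_{j+1}=w^{p_je_j}P_j(u_jw^{-e_j}).
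\]
For $j\geq1$ and integral $u_j$, the right side is congruent to $u_j^{p_j}$ modulo $w$. By descending induction, $u_j$ is a unit with $u_j\equiv v^{h_j}\pmod w$ for $0\leq j\leq k$, where $h_k=0$, $h_{k-1}=1$ and $h_{j-1}=p_jh_j-h_{j+1}$. The quantity $e_{j+1}h_j-e_jh_{j+1}$ is independent of $j$, so $h_0=e_k=m$. Thus $y=u_0$ is a unit congruent to $v^m$. Now $x=wP_0(y)/u_1$ and $y'=(x^b+1)/y$ are integral. So is $x'=u_1(y^{a_0}+1)/w$, because $w\mid v^{a_0m}+1$.
\end{proof}

\subsection{Polynomial families}

\begin{proposition}\label{prop:poly2}
If $ab\equiv2\pmod4$ and $ab\geq6$, then $S(a,b)$ has a polynomial family.
\end{proposition}

\begin{proof}
On $S(3,2)$, take
\begin{equation}\label{eq:parabola}
 x=t^2+t+1,\qquad y=t^2+1.
\end{equation}
Then $y^3+1=x(t^2-t+1)(t^2+2)$ and $x^2+1=y(t^2+2t+2)$. It is therefore enough to show that $S(3,2)\preceq S(a,b)$.

By symmetry and \eqref{eq:odd}, we may assume that $(a,b)$ is $(q,2)$ or $(2q,1)$, with $q\geq3$ odd. Apply Lemma \ref{lem:key} with $a_0=1$ or $2$ respectively, so that $s=2(q-1)$. With \eqref{eq:odd} we obtain
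\[
 S(L_k,2)\preceq S(L_k,2L_k)\preceq S(a,b)\quad\text{for all odd }k\geq1.
\]
If $s\equiv1\pmod3$, then $L_3=s-1$ is an odd multiple of $3$, and \eqref{eq:odd} finishes the proof.

Otherwise, the residues of $L_1,L_3,L_5,\dots$ modulo $3$ repeat the pattern $1,2$ when $s\equiv0$, and the pattern $1,1,2,2$ when $s\equiv2$. In both cases $L_7\equiv2$ and $L_{49}\equiv1$. Apply Lemma \ref{lem:key} to $S(L_{49},2)$ with $a_0=L_7$ and $k=3$. The new value of $s$ is $s'=2(L_{49}-L_7)\equiv1\pmod3$, so $m=s'-1$ is an odd multiple of $3$. Hence $S(3,2)\preceq S(L_7m,2m)\preceq S(L_{49},2)$.
\end{proof}

The base case $S(3,2)$ is the surface on which de Saint Germain--Zhang \cite{DZ} found infinitely many orbits of positive integral points. We claim no novelty for \eqref{eq:parabola} itself.

\begin{example}
For $(a,b)=(6,1)$, $a_0=2$ and $k=3$, the map $S(6,3)\to S(6,1)$ has $y=(v^4-v^2w^2+w^4+w)/v$. Substituting $(w,v)=(t^2+1,t^2+t+1)$ gives a polynomial family. At $t=1$ it passes through $(x,y)=(6362,21)$. Indeed $6363=21\cdot303$ and $21^6+1=6362\cdot13481$.
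\end{example}

\subsection{Lower bounds}
For $P=(z_{-1},z_0)\in S(a,b)(\N)$, now define $z_{j-1}z_{j+1}=z_j^{p_j}+1$, with $p_j=a$ for even $j$ and $p_j=b$ for odd $j$. The translation $\tau\colon(z_{-1},z_0)\mapsto(z_1,z_2)$ is an automorphism of $S(a,b)$ that preserves positive integral points. The next proof uses the irrational slope argument of \cite{DZ}.

\begin{lemma}\label{lem:orbit}
Let $ab\geq5$ and $P\in S(a,b)(\N)$. Then $z_j\to\infty$, and no nonzero polynomial in $x,y$ vanishes on all the points $\tau^jP$ with $j\geq0$.
\end{lemma}

\begin{proof}
Put $\xi_j=\sqrt{p_j}\log z_j\geq0$ and $\alpha+\alpha^{-1}=\sqrt{ab}$, with $\alpha>1$. Then $\eta_j=\xi_{j+1}-\alpha\xi_j$ satisfies
\[
 \eta_j=\alpha^{-1}\eta_{j-1}+\sqrt{p_{j+1}}\log(1+z_j^{-p_j}),
\]
so it is bounded for $j\geq0$. If $\xi_j$ were bounded, then $\eta_j$ would eventually exceed a positive constant, which forces $\xi_j\to\infty$. So $\xi_j$ is unbounded. Since $\xi_{j+1}=\alpha\xi_j+O(1)$, it tends to infinity and $\xi_{j+1}/\xi_j\to\alpha$. As $\alpha^2$ is irrational, $\log z_{2j}/\log z_{2j-1}$ has an irrational limit. Hence in any nonzero polynomial a single monomial eventually dominates along the orbit.
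\end{proof}

\begin{proposition}\label{prop:count2}
Theorem \ref{thm:main}(2) holds for $n=2$.
\end{proposition}

\begin{proof}
First let $f=1$. By symmetry we may assume that $a/a_0\geq3$ is an odd integer for some $a_0$. Then $s=(a-a_0)b\geq10/3$, so $s\geq4$. If $s=4$, use Lemma \ref{lem:key} and \eqref{eq:height} to replace $(a,b)$ by $(3a_0,3b)$. We may thus assume that $s\geq6$.

Take $k=15^r$ and $m=L_k(s)$. For each $h>30$, the Lehmer number of index $h$ has a prime factor that divides no earlier one \cite{BHV}. So $m$ has at least $(r+1)^2-30$ prime factors, and its number of divisors satisfies $d(m)\geq2^{(r+1)^2-30}$. By Zsigmondy's theorem \cite{Zsi}, for each $h\mid m$ with $bh\neq3$ there is a prime modulo which $2$ has order $2bh$. These primes divide $2^{bm}+1$, since $m$ is odd. Hence $2^{bm}+1$ has at least $2^{d(m)-1}$ divisors $v$.

Each pair $(2,v)$ lies in $S(a_0m,bm)(\N)$, and Lemma \ref{lem:key} sends these pairs to distinct points of $S(a,b)(\N)$. In \eqref{eq:z}, the rational numbers $z_k$ and $z_{k-1}$ have logarithmic height $O(m)=O(s^k)$. Each step of the recurrence multiplies such a bound by a constant depending only on $a$ and $b$. So the points obtained satisfy $\log\log H\leq K\cdot15^r$, with $K=K(a,b)$. Given $T$, take the largest $r$ with $K\cdot15^r\leq\log\log T$. Then $\log N_C(T)\gg2^{r^2}$ while $\log\log T\ll15^r$, which proves the bound.

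For general $f$, let $Z\subset S(a,b)$ be its zero locus. The closed sets $Z\cap\tau^{-1}Z\cap\dots\cap\tau^{-j}Z$ stabilize at some $j=J$. By Lemma \ref{lem:orbit}, the stable set has no positive integral point. So for every $P\in S(a,b)(\N)$, one of $P,\tau P,\dots,\tau^JP$ lies outside $Z$. By \eqref{eq:height}, $N_{C,f}(cT^d)\geq N_C(T)/(J+1)$ for some $c$ and $d$.
\end{proof}

\section{Lower bounds in indefinite type}\label{sec:lower}

Every cluster is a system of coordinates on the positive part $\R^n_{>0}$. A \emph{special surface} is a subset $\{x'_h=1\text{ for all }h\neq i,j\}$ of $\R^n_{>0}$, where $(\bx',B')$ is a seed and $\{i,j\}$ is a heavy edge of $B'$ whose weight is not a power of $2$.

\begin{proposition}\label{prop:dense}
Let $B$ be a connected matrix with a heavy edge that occurs in an acyclic matrix. If $n=2$, assume that the weight is not a power of $2$. Then no nonzero Laurent polynomial $f(\bx)$ vanishes on all special surfaces.
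\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=2$ being trivial. Multiplying by a monomial, we may assume that $f$ is a polynomial, and hence Laurent in every cluster. In the notation of Lemma \ref{lem:spread}, let $X_r$ be the cluster variable at $l'$ in the seed with matrix $B^{(r)}$, and let $V_r=\{X_r=1\}\subset\R^n_{>0}$. Since $X_r$ is one of the coordinates of a cluster, the Zariski closure of $V_r$ is an irreducible hypersurface.

Each hypersurface arises for only finitely many $r$. Indeed, consider the point of $V_r$ where the whole $r$-th cluster equals $1$. There the mutations at $l$ and $l'$ follow the recurrence of Lemma \ref{lem:orbit}, so $X_{r'}\to\infty$ as $r'\to\infty$.

Since $f$ has finitely many irreducible factors, it does not vanish identically on $V_r$ for large $r$. By Lemma \ref{lem:spread}, we can choose such an $r$ for which deleting $l'$ from $B^{(r)}$ leaves a connected matrix with a heavy edge whose weight is not a power of $2$. The special surfaces of this matrix are special surfaces of $B$ lying in $V_r$. The induction hypothesis applies to $f|_{V_r}$.
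\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
By Lemma \ref{lem:heavy} and Proposition \ref{prop:dense}, there is a special surface on which $f$ does not vanish identically. Lemma \ref{lem:restrict} gives a corresponding map $S(a,b)\to Y_1(C)$, where $ab\geq5$ is not a power of $2$. The pullback of $f$ is a nonzero Laurent polynomial in $x,y$. Now apply Proposition \ref{prop:count2} and \eqref{eq:height}.
\end{proof}

\section{Polynomial families in higher rank}\label{sec:poly}

In this section all matrices are skew-symmetrizable. Call an acyclic matrix $B$ \emph{parametric} if $Y(B)$ has a polynomial family. By Lemma \ref{lem:restrict}, $B$ is parametric as soon as a parametric matrix occurs in it.

\subsection{Edges of weight \texorpdfstring{$2$ modulo $4$}{2 modulo 4}}

\begin{proposition}\label{prop:B2}
A connected acyclic matrix of indefinite type with an edge of weight $\equiv2\pmod4$ is parametric.
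\end{proposition}

\begin{proof}
We first show that having such an edge is invariant under mutation. Choose positive integers $d_i$ with $d_ib_{ij}=-d_jb_{ji}$; they serve for the whole mutation class. Let $\nu_i$ be the $2$-adic valuation of $d_i$. If $b_{ij}$ is odd, then $w_{ij}$ has valuation $\nu_i-\nu_j\geq0$. So there is no edge of weight $\equiv2\pmod4$ exactly when every odd entry $b_{ij}$ has
\[
 \nu_i-\nu_j\in\{0,2,3,4,\dots\}.
\]
This set is closed under addition. A mutation at $v$ changes the parity of $b_{ij}$ only if $b_{iv}$ and $b_{vj}$ are both odd. It therefore preserves the condition.

By Lemma \ref{lem:heavy}, we reach a connected matrix that has both a heavy edge and an edge of weight $\equiv2\pmod4$. We claim that a single edge with both properties occurs in it, and argue by induction on the rank. Rank two is clear. Otherwise pass to $B^{(r)}$ as in Lemma \ref{lem:spread}, with $r$ large. It still has an edge of weight $\equiv2\pmod4$. If that edge meets $l'$, it is heavy. If not, delete $l'$ and apply the induction hypothesis. This proves the claim, and Proposition \ref{prop:poly2} finishes the proof.
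\end{proof}

\subsection{Folding}
A skew-symmetric matrix has only square weights, so no mutation of it has an edge of weight $\equiv2\pmod4$. We create one by identifying two variables.

\begin{lemma}\label{lem:fold}
Let $B$ be acyclic, and let $i,k$ be leaves joined to the same vertex $j$ by edges of odd weight. Put $g=\gcd(b_{ji},b_{jk})$, and let $c$ be the one of $|b_{ij}\pm b_{kj}|$ that is $\equiv2\pmod4$. Form $\bar B$ by replacing $i$ and $k$ by one leaf $*$ with $b_{*j}=c$ and $b_{j*}=-g$. Then $Y(\bar B)\preceq Y(B)$.

In particular, a connected acyclic matrix of indefinite type is parametric if it has two leaves joined to the same vertex by simple edges.
\end{lemma}

\begin{proof}
Say $|b_{ij}|\geq|b_{kj}|$. After mutating at the leaves, we may assume that $b_{ij}>0$ and $b_{ij}+b_{kj}=c$. Set $x_i=x_k=x_*$. The exchange binomials at $i$ and $k$ are multiples of $x_j^g+1$, since $b_{ji}$ and $b_{jk}$ are odd. The binomial at $j$ becomes that of $\bar B$ multiplied by $x_*^{[-b_{kj}]_+}$. This gives the map.

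For the last assertion, recall that an indecomposable $C$ is indefinite if and only if $C^{\mathsf T}u<0$ for some $u>0$ \cite[Chapter 4]{Kac}. By averaging we may take $u_i=u_k$, and then the same vector shows that $\bar B$ is indefinite. It has an edge of weight $2$, so Proposition \ref{prop:B2} applies.
\end{proof}

\begin{lemma}\label{lem:twist}
Suppose that a matrix on four vertices $i,k,j,l$ occurs in the acyclic matrix $B$, and that
\[
 b_{ik}=0,\qquad b_{ij},b_{kj},b_{jl}>0,\qquad w_{ij},w_{kj}\text{ are odd},\qquad w_{jl}\geq4.
\]
Put $(u,v)=(b_{ij},b_{il})\pm(b_{kj},b_{kl})$, with the sign chosen so that $u\equiv2\pmod4$, and put $\sigma=b_{jl}u+2v$. If $w_{jl}\geq5$ or $\sigma\neq0$, then $B$ is parametric.
\end{lemma}

\begin{proof}
We work in the $4\times4$ matrix, and write $p=b_{jl}$ and $q=-b_{lj}$. Consider the conditions
\[
 b_{ik}=0,\qquad b_{ij},b_{kj}\geq0,\qquad j\to l.
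\]
Under them, $\mu_j$ keeps $b_{ik}=0$ and replaces the row $(b_{hj},b_{hl})$ by $(-b_{hj},b_{hl}+pb_{hj})$ for $h=i,k$. If the second entry is negative, then $h$ is now a sink, and we mutate at $h$. This only negates its row and column. The conditions then hold with $j$ and $l$ exchanged, so the step can be repeated.

After $2r$ steps, each of the two rows has been multiplied by $\pm M^r$, where
\[
 M=\begin{pmatrix}pq-1&q\\-p&-1\end{pmatrix}\in\mathrm{SL}_2(\Z)
\]
acts on it as a column vector. The pairs $(b_{jh},b_{lh})$ transform in the same way with $p$ and $q$ exchanged. Let $c_r$ be the first entry of $M^r(u,v)^{\mathsf T}$. Then $c_{r+1}=(pq-2)c_r-c_{r-1}$ and $c_0=u\neq0$. If $pq\geq5$, every nonzero integer solution of this recurrence has $|c_r|\to\infty$. If $pq=4$, then $c_r=u+rq\sigma/2$, so again $|c_r|\to\infty$.

Take $r$ large and divisible by the order of $\mathrm{SL}_2(\Z/4\Z)$. The vertices $i,j,k$ then form a path with odd weights, and $c_r\equiv2\pmod4$. The integer $c$ of Lemma \ref{lem:fold} for this path is $|c_r|\geq6$. So the path folds to $S(g,|c_r|)$ with $g$ odd, and Proposition \ref{prop:poly2} applies.
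\end{proof}

\subsection{Diagrams containing \texorpdfstring{$A_3$}{A3}}

\begin{lemma}\label{lem:rank4}
A connected acyclic matrix of rank $4$ and indefinite type that contains $A_3$ is parametric.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:B2} we may assume that no weight is $2$. Let $A_3$ be the path on $1,2,3$, make $4$ a sink, and put $\lambda_h=b_{h4}\geq0$. By skew-symmetrizability, $|b_{4h}|=\rho\lambda_h$ for $h=1,2,3$, with a single rational $\rho>0$. The operation $B\mapsto\mu_4(-B)$ reverses the two arrows of $A_3$ and fixes the $\lambda_h$. This leaves two cases.

\emph{Case $1\leftarrow2\to3$.} If $\lambda_1$ or $\lambda_3$ vanishes, that vertex is a leaf, and mutating there leads to the next case. Otherwise mutate at $1$ and $3$. This gives $1\to2\leftarrow3$, with
\[
 b_{24}=\lambda_1+\lambda_2+\lambda_3,\qquad b_{14}=-\lambda_1,\qquad b_{34}=-\lambda_3,\qquad w_{24}\geq4.
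\]
For $(i,k,j,l)=(1,3,2,4)$ we have $\sigma=2\lambda_2$. So Lemma \ref{lem:twist} applies unless $\lambda_2=0$ and $w_{24}=4$. In that event the original diagram is a square with simple edges, which is affine.

\emph{Case $1\to2\to3$.} By the operation above and relabelling, we may assume that $\lambda_3\geq\lambda_1$. Mutation at $3$ gives $1\to2\leftarrow3$, with
\[
 b_{24}=\lambda_2+\lambda_3,\qquad b_{14}=\lambda_1,\qquad b_{34}=-\lambda_3.
\]
The new weight of $\{2,4\}$ is $W=\rho(\lambda_2+\lambda_3)^2$. For $(i,k,j,l)=(1,3,2,4)$ we have $\sigma=2(\lambda_1+\lambda_2)$. So Lemma \ref{lem:twist} applies unless $W\leq3$, or $W=4$ and $\lambda_1=\lambda_2=0$. If $W\leq3$, then $\lambda_2\lambda_3=0$. The following possibilities remain for the original diagram.

\begin{itemize}
\item $\lambda_1=\lambda_3=0$. Then $1$ and $3$ are leaves, and Lemma \ref{lem:fold} applies.
\item $\lambda_2=0$ and $\lambda_1>0$. Then $w_{14}\leq w_{34}\leq3$, and their ratio is a rational square, so $\lambda_1=\lambda_3$. The common weight is $3$, because the diagram is not affine. The path on $1,4,3$ folds to an edge of weight $6$, and Proposition \ref{prop:poly2} applies.
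\item $\lambda_1=\lambda_2=0$ and $w_{34}=3$. Mutating at $3$ and then $4$ gives $b_{23}=-b_{32}=2$, $b_{42}=-b_{43}>0$ and $w_{24}=3$. Lemma \ref{lem:twist} applies to $(i,k,j,l)=(1,4,2,3)$, with $\sigma=2$.
\item $\lambda_1=\lambda_2=0$ and $w_{34}=4$. Mutating at $3,4,3,4$ gives $b_{23}=-b_{32}=5$. The path on $1,2,3$ then folds to $S(1,6)$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
A polynomial family of degree $d$ gives $N_C(T)\gg T^{1/d}$, and $N_C(T)\leq T^n$ because the $x_i$ determine the point. By Proposition \ref{prop:B2}, it remains to show that a connected acyclic $B$ of indefinite type is parametric when it contains $A_3$ and has no weight $2$. We use induction on the rank.

\emph{Step 1: some edge is not simple.} A vertex joined to a copy of $A_3$ by simple edges only lies in a copy of $A_3$ itself. Indeed, the four vertices form a connected graph that is not complete, and every vertex of such a graph lies on an induced path with two edges. By connectedness, some copy of $A_3$ therefore meets an edge of weight at least $3$. The four vertices involved form a diagram that is neither finite nor affine, and Lemma \ref{lem:rank4} applies.

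From now on all edges are simple.

\emph{Step 2: there is a triangle.} Enlarge it to a maximal complete subgraph $K$. This is not the whole diagram, so some vertex outside $K$ is adjacent to some, but not all, vertices of $K$. With a suitable triangle of $K$, it forms an indefinite diagram of rank $4$ containing $A_3$. Again Lemma \ref{lem:rank4} applies.

\emph{Step 3: there is a cycle but no triangle.} Take a shortest cycle $Z$. It is affine, so some further vertex $e$ is adjacent to it. Restrict to $Z\cup\{e\}$, arrange a path $i\to v\to j$ in $Z$, mutate at $v$ and delete $v$. This shortens $Z$ by one and moves the edge $\{e,v\}$, if there is one, to $i$ or $j$. The result is acyclic, connected and simply laced. It properly contains a chordless cycle, so it is indefinite. It is not complete, since $e$ has at most two neighbors on $Z$ when $Z$ is a square. So it contains $A_3$, and the induction hypothesis applies.

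\emph{Step 4: the diagram is a tree.} By induction we may assume that all proper connected subdiagrams are finite or affine. A tree that is not of finite type contains an affine subtree $\Gamma$. The diagram then consists of $\Gamma$ and one leaf $e$, attached at some $v\in\Gamma$. Let $(\,,\,)$ be the form given by $C$ on the simple roots $\alpha_h$, and let $\delta$ be the primitive positive null root of $\Gamma$. Choose a leaf $o$ of $\Gamma$ with $\delta_o=1$, taking $o=v$ if $\delta_v=1$.

Suppose $\delta_v\geq2$. The vector $\gamma=\delta-\alpha_o+\alpha_e$ has $(\gamma,\gamma)=4-2\delta_v\leq0$. It is supported on the complement of $o$, where the form is positive semidefinite, so it lies in the radical there. If $o'$ is the neighbor of $o$, then $0=(\gamma,\alpha_{o'})=1+(\alpha_e,\alpha_{o'})$. Hence the leaves $e$ and $o$ have the same neighbor, and Lemma \ref{lem:fold} applies.

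Now suppose $o=v$. Then $\Delta=\Gamma\setminus\{o\}$ is a Dynkin diagram with highest root $\theta=\delta-\alpha_o$. Orient the tree as $e\to o\to\Delta$, with every vertex of $\Delta$ a source or a sink of $\Delta$. Mutate at all sources of $\Delta$, then at all the new sources, and so on. An initial segment $i_1,i_2,\dots$ of this sequence is a reduced word for the longest element of the Weyl group of $\Delta$ \cite[Ch.~V, \S6, Ex.~2]{Bou}. With $u_t=s_{i_1}\cdots s_{i_t}$, the roots $u_t\alpha_{i_{t+1}}$ therefore run through the positive roots of $\Delta$. We claim that, after $t$ of these mutations,
\[
 b_{oh}=(\theta,u_t\alpha_h)\qquad(h\in\Delta).
\]
This holds for $t=0$. If it holds for $t$, then $i=i_{t+1}$ has $b_{oi}\geq0$, since $\theta$ is dominant. As $i$ is a source of $\Delta$, the mutation $\mu_i$ adds $b_{oi}$ to $b_{oh}$ for each neighbor $h\in\Delta$ of $i$, and negates $b_{oi}$. This is the action of $s_i$, which proves the claim.

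Stop when $u_t\alpha_l=\theta$, where $l=i_{t+1}$, and let $k$ be a neighbor of $l$ in $\Delta$. Then $b_{ol}=2$ and $b_{ko}=b_{lk}=b_{eo}=1$, while $b_{ek}=b_{el}=0$. Lemma \ref{lem:twist} applies to the vertices $(e,k,o,l)$, with $\sigma=2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dioph}]
We use the substitutions of \cite{Zha}. For (1), a point $(X,x)\in S(a,1)(\N)$ gives the solution $y=(x^a+1)/X$, $z=(X+1)/x$. So Proposition \ref{prop:poly2} applies. For (2), consider the variety
\[
 x_1y_1=x_2^a+1,\qquad x_2y_2=x_1+x_3,\qquad x_3y_3=x_2^b+1.
\]
Its diagram is a path with weights $a$ and $b$, which is indefinite when $a+b\geq5$. The map $(x,y,z,w)=(x_2,y_3,y_1,y_2)$ to the threefold is birational and is injective on positive integral points. Now apply Theorem \ref{thm:main}(2) and (3).
\end{proof}

\section{Logarithmic growth in affine type}\label{sec:affine}

Let $C$ be of affine type. Let $\delta$ be the primitive positive integer vector with $C^{\mathsf T}\delta=0$. It has a coordinate $\delta_o=1$ \cite[Chapter 4]{Kac}. The frieze entries are the cluster variables $F_{i,j}$, for $j\in\Z$, defined by $F_{i,0}=x_i$ and
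\[
 F_{i,j}F_{i,j+1}=1+\prod_{k<i}F_{k,j+1}^{-c_{ki}}\prod_{k>i}F_{k,j}^{-c_{ki}}.
\]
Let $\tau$ be the automorphism that shifts $j$ by one. Write $C^{\mathsf T}=L+U$, with $L$ lower and $U$ upper unitriangular, and let $\Phi=-L^{-1}U$ be the Coxeter transformation. We use two standard facts.

\begin{enumerate}
\item[(A1)] There are an integer $R\geq1$ and a $\Phi$-invariant linear form $\partial$ with $\Phi^Ru=u+\partial(u)\delta$ for all $u$. The form is positive on the columns $s_n\cdots s_{i+1}\alpha_i$ of $L^{-1}$, whose forward $\Phi$-orbits are infinite and consist of positive roots \cite{DR}.
\item[(A2)] Every cluster variable either is a frieze entry or has a finite $\tau$-orbit. This is the description of the orbits in the almost positive roots model of Reading--Stella \cite{RS}.
\end{enumerate}

For $P\in Y_1(C)(\N)$, put $u_j=(\log F_{i,j}(P))_i\geq0$ and $D_j=\partial(u_j)$. The frieze relations become
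\[
 u_{j+1}=\Phi u_j+L^{-1}\varepsilon_j,\qquad
 \varepsilon_{i,j}=-\log\big(1-e^{-u_{i,j}-u_{i,j+1}}\big)\in(0,\log2].
\]
By (A1), with constants depending only on $C$,
\begin{equation}\label{eq:defect}
 D_{j+1}-D_j\asymp\sum_i\varepsilon_{i,j},\qquad
 u_{j+R}-u_j=D_j\delta+\sum_{h=0}^{R-1}\Phi^{R-1-h}L^{-1}\varepsilon_{j+h}.
\end{equation}

\begin{lemma}\label{lem:slope}
There are $\kappa_\pm>0$, depending on $P$, with $u_j=\kappa_\pm|j|\delta+O_P(1)$ as $j\to\pm\infty$.
\end{lemma}

\begin{proof}
The sequence $D_j$ increases with bounded increments, and \eqref{eq:defect} gives
\[
 u_{rR}=u_0+(D_0+D_R+\dots+D_{(r-1)R})\delta+O(D_{rR}-D_0).
\]
Suppose that $D_j\leq0$ for all $j$. Then $D_j$ converges and $u_{rR}$ is bounded. So $\varepsilon_{rR}$ is bounded away from $0$, which contradicts the convergence. Hence $D_j$ is eventually positive, and the error term is negligible compared with the sum. All coordinates of $u_j$ therefore grow at least linearly, and $\varepsilon_j$ decays exponentially. So $D_j$ converges exponentially fast to a positive limit, which gives the claim for $j\to\infty$. The case $j\to-\infty$ is symmetric.
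\end{proof}

Let $t=\min_{i,j}u_{i,j}/\delta_i\geq0$. After translating $P$, we may assume that $t=u_{i_0,0}/\delta_{i_0}$ for some $i_0$. The next proof adapts Muller's averaging argument \cite{Mul23}.

\begin{lemma}\label{lem:ray}
We have $u_0=t\delta+O(1)$, with a constant depending only on $C$.
\end{lemma}

\begin{proof}
For a cluster variable $X$, let $\deg X$ be the degree in $\xi$ of $X(\xi^{\delta_1},\dots,\xi^{\delta_n})$. The frieze relations give $\deg F_{i,j}=\delta_i$. Since $X$ is subtraction-free, Lemma \ref{lem:slope} gives $\log X(\tau^jP)=\kappa_+j\deg X+O_{P,X}(1)$ as $j\to\infty$. So $\deg X\leq0$ if $X$ has a finite $\tau$-orbit. Also $X(P)$ is a positive integer, by (F1) and (F2). By (A2),
\[
 \widehat X:=\log X(P)-t\deg X\geq0\quad\text{for every cluster variable }X,
\]
and $\widehat x_{i_0}=0$.

Mutate repeatedly, in increasing order, at the vertices of $J=\{1,\dots,n\}\setminus\{i_0\}$. The submatrix $C_J$ is of finite type, so this sequence of seeds is periodic \cite{FZ2}. Each mutation is at a source $i$ of the diagram on $J$. Its exchange relation has the form $X_iX_i'=x_{i_0}^e\prod_{k\in J\setminus\{i\}}X_k^{-c_{ki}}+x_{i_0}^{e'}$, and hence
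\[
 \widehat X_i+\widehat X'_i\leq\log2-\sum_{k\in J\setminus\{i\}}c_{ki}\widehat X_k.
\]
Let $\bar v_i$ be the average of $\widehat X_i$ over a period. Then every entry of $C_J^{\mathsf T}\bar v$ is at most $\log2$. The inverse of a Cartan matrix of finite type has nonnegative entries, so $\bar v$ is bounded. Every term in these averages is nonnegative, so each $\widehat x_i$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
We show that $t$ is bounded in terms of $C$. By Lemma \ref{lem:ray}, $u_j=t\delta+O(1)$ for $|j|\leq R+1$. Since $\min_i\delta_i=1$, we have $\sum_i\varepsilon_{i,j}\asymp e^{-2t}$ for $|j|\leq R$. The minimality of $t$ gives $u_{i_0,\pm R}\geq u_{i_0,0}$, so $D_0=O(e^{-2t})$ by \eqref{eq:defect}. Hence
\begin{equation}\label{eq:close}
 u_{j+R}-u_j=O(e^{-2t})\qquad(-R\leq j\leq0).
\end{equation}
As $F_{o,0}(P)\asymp e^t$, the integers $F_{o,\pm R}(P)-F_{o,0}(P)$ are $O(e^{-t})$. So they vanish if $t$ is large.

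On the other hand, \eqref{eq:close} gives $\varepsilon_{j+R}-\varepsilon_j=O(e^{-4t})$ for $-R\leq j<0$. Subtracting two instances of \eqref{eq:defect}, we get
\[
 u_R-2u_0+u_{-R}=(D_0-D_{-R})\delta+O(e^{-4t}),\qquad D_0-D_{-R}\gg e^{-2t}.
\]
For large $t$, coordinate $o$ is zero on the left and positive on the right. So $t$ is bounded.

By Lemma \ref{lem:ray}, $Y_1(C)(\N)$ is then a finite union of $\tau$-orbits. It is nonempty, since it contains the point with all $x_i=1$. On each orbit, Lemma \ref{lem:slope} gives $\log H(\tau^jP)=\kappa'_\pm|j|+O(1)$ with $\kappa'_\pm>0$. So the orbit has $(1/\kappa'_++1/\kappa'_-)\log T+O(1)$ points of height at most $T$. Summing over the orbits completes the proof.
\end{proof}

\end{document}
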